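\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{framed}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Hb}{\overline{\mathbb H}}
\newcommand{\B}{{\mathcal B}}

\begin{document}

\begin{frontmatter}

\title{A direct proof of the density of Schr\"odinger $m$ functions\\
in the Herglotz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hur's theorem that every Herglotz function is a
locally uniform limit of Weyl-Titchmarsh $m$ functions of Schr\"odinger
operators with smooth potentials and a prescribed boundary condition at $0$.
The approximants are explicit: each comes from adding finitely many poles to
the $m$ function of a large constant potential. Neither canonical systems nor
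inverse spectral theorems are used.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{secintro}

Which Herglotz functions are limits of Weyl-Titchmarsh $m$ functions of
operators $-d^2/dx^2+V(x)$? The $m$ functions themselves form a restricted
class, because their behavior for large $z$ is prescribed. Nevertheless, Hur
\cite{Hur} proved that every Herglotz function is such a limit, even if the
potentials are smooth and the boundary condition at $0$ is fixed. The analogous
statement for discrete Schr\"odinger operators is false \cite{Hur2}.

The proof in \cite{Hur}, the only one we know of, goes through de Branges
theory. It needs the theorem of de Branges and Winkler \cite{deB,Win} that
every Herglotz function belongs to a canonical system, a characterization of
the canonical systems that come from Schr\"odinger equations, the continuity of
the $m$ function with respect to the system, and a construction of
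approximating systems.

The aim of this note is to prove the theorem by working with the $m$ functions
themselves. There are two ingredients. The first is that a term
$\gamma/(\lambda-z)$, with $\gamma>0$ and $\lambda\in\R$, can be added to a
Dirichlet $m$ function by an explicit change of the potential. This is the
classical double commutation method, which goes back to Gelfand and Levitan
\cite{GL} and Jost and Kohn \cite{JK}, and whose spectral theory is due to
Gesztesy \cite{Ges} and Gesztesy and Teschl \cite{GT}. We verify all that we
need of it by differentiation.

The second ingredient is the choice of a starting point. The constant potential
$E$ has the $m$ function $-\sqrt{E-z}$. On a compact set, and for large $E$,
this is almost the real constant $-\sqrt E$. A heavy pole at $E$ looks like a
positive constant there, and its weight can be chosen to turn $-\sqrt E$ into
any prescribed real number $c$. The whole proof is summarized in the box below.

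\begin{framed}
\small
\[
\underbrace{-\sqrt{E-z}}_{\text{potential }E}
+\underbrace{\frac{(c+\sqrt E)E}{E-z}+\sum_{j=1}^N\frac{\gamma_j}{t_j-z}}
_{N+1\text{ added poles}}
\quad\xrightarrow{\ E\to\infty\ }\quad
\underbrace{c+\sum_{j=1}^N\frac{\gamma_j}{t_j-z}}
_{\text{a dense family}}
\]
\end{framed}

Only two results are quoted, both from textbooks: Weyl's theorem for bounded
potentials and the Herglotz representation. They are recalled in Section
\ref{secpre}. Section \ref{secmain} states the theorem, Section \ref{secpole}
shows how to add a pole, and Section \ref{secpf} carries out the approximation.

\section{Preliminaries}\label{secpre}

\subsection{Bounded potentials and their $m$ functions}
Let $\B$ be the set of bounded, real-valued $C^\infty$ functions on
$[0,\infty)$. For $V\in\B$ and $z$ in the upper half plane $\C^+$, consider
\begin{equation}\label{Se}
-y''+Vy=zy,\qquad x\in[0,\infty).
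\end{equation}
By Weyl's theorem \cite[Chapter 9]{CL}, a bounded potential is in the limit
point case at $\infty$, and (\ref{Se}) has exactly one solution
$y\in L^2(0,\infty)$ with $y(0)=1$. The Dirichlet $m$ function of $V$ is
\[
m^V(z)=y'(0).
\]
It is a \textit{Herglotz function}, that is, a holomorphic map of $\C^+$ into
itself. As in \cite{Hur}, the $m$ function for the boundary condition
$y(0)\cos\alpha-y'(0)\sin\alpha=0$, where $\alpha\in[0,\pi)$, is
\begin{equation}\label{rot}
m^V_\alpha=R_\alpha\circ m^V,\qquad
R_\alpha(\zeta)=\frac{\zeta\cos\alpha+\sin\alpha}{-\zeta\sin\alpha+\cos\alpha}.
\end{equation}

Square roots are always taken with positive real part. For a constant potential
$V\equiv E$ the solution above is $y=e^{-x\sqrt{E-z}}$, so
\begin{equation}\label{const}
m^{V}(z)=-\sqrt{E-z}.
\end{equation}

\subsection{Herglotz functions and their topology}
Let $\mathbb H$ be the set of Herglotz functions, and let
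$\Hb=\mathbb H\cup\R\cup\{\infty\}$ be obtained by adjoining the constant
functions with values in $\R\cup\{\infty\}$. We give $\Hb$ the topology of
uniform convergence on compact subsets of $\C^+$ in the chordal metric of the
Riemann sphere. For limits other than $\infty$ this is ordinary locally uniform
convergence.

The Herglotz representation theorem \cite[Chapter II]{Don} says that every
$F\in\mathbb H\cup\R$ has the form
\begin{equation}\label{Herglotz}
F(z)=A+\int_{\R_\infty}k(t,z)\,d\rho(t),\qquad k(t,z)=\frac{1+tz}{t-z}.
\end{equation}
Here $A\in\R$, $\rho$ is a finite positive Borel measure (possibly zero) on the
circle $\R_\infty=\R\cup\{\infty\}$, and $k(\infty,z)=z$. The kernel $k$ is
continuous on $\R_\infty\times\C^+$.

\section{Main result}\label{secmain}

\begin{Theorem}\label{Density}
For each fixed $\alpha\in[0,\pi)$, the set $\{m^V_\alpha:V\in\B\}$ is dense in
$\Hb$. In particular, every Herglotz function is a limit, uniformly on compact
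subsets of $\C^+$, of Schr\"odinger $m$ functions with smooth potentials and
the boundary condition $\alpha$ at $0$.
\end{Theorem}

This contains Theorem 3.1 of \cite{Hur} together with its refinement to smooth
potentials. That theorem allows finite intervals, unbounded potentials and the
limit circle case among the approximating operators. Theorem \ref{Density}
shows that none of these is needed.

\medskip
Remark. A direct approach is considered in the remark in Section 3 of
\cite{Hur}. There a given measure is approximated by measures with a free tail,
and a mass at $\infty$ is replaced by a distant atom. The obstacle pointed out
there is that a Schr\"odinger spectral measure determines the constant $A$ in
(\ref{Herglotz}), so that this constant appears to be out of control. We also
move mass at $\infty$ to a finite point. The additional observation is that a
distant atom of suitable weight controls the constant as well.

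\section{Adding a pole to an $m$ function}\label{secpole}

The formulas in this section are the known ones of the double commutation
method; see \cite{GT} and \cite[Section 4]{KST}, where (\ref{addpole}) and
(\ref{L2}) appear in greater generality. We include a full proof, and check
also that the new potential is bounded, which keeps us in the limit point case.

\begin{Proposition}\label{Pole}
For every $V\in\B$, $\lambda\in\R$ and $\gamma>0$ there is $\tilde V\in\B$ with
\begin{equation}\label{addpole}
m^{\tilde V}(z)=m^V(z)+\frac{\gamma}{\lambda-z},\qquad z\in\C^+.
\end{equation}
\end{Proposition}

\begin{proof}
Put $U=V-\lambda$, and let $s$ be the real solution of $s''=Us$ with $s(0)=0$
and $s'(0)=1$. Define
\[
D(x)=\frac1\gamma+\int_0^x s^2,\qquad p=\frac sD,\qquad
q=ps=\frac{D'}D,\qquad \tilde V=V-2q'.
\]
Since $D>0$, these functions are real and smooth.

\medskip
\textit{The potential $\tilde V$ is bounded.} Let $C=\sup(1+U+U^2)<\infty$.
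Then
\[
(s^2-ss'+s'^2)'=(1+U+U^2)s^2-\big(s'-(1+U)s\big)^2\le Cs^2 .
\]
Integration gives
\[
\tfrac12(s^2+s'^2)\le s^2-ss'+s'^2\le 1+C\int_0^xs^2\le(\gamma+C)D .
\]
Hence $q=s^2/D$ and $q'=2ss'/D-q^2$ are bounded, and $\tilde V\in\B$.

\medskip
\textit{A solution for $\tilde V$.} Differentiating $p'=s'/D-pq$ and using
$q'=ps'+p's$, we get
\begin{equation}\label{peq}
p''=Up-p^2s'-pp's-pq'=(U-2q')p=(\tilde V-\lambda)p .
\end{equation}
Fix $z\in\C^+$, let $y$ be the $L^2$ solution of (\ref{Se}) with $y(0)=1$, and
put
\[
w=\frac{sy'-s'y}{\lambda-z},\qquad \tilde y=y-pw .
\]
The equations for $s$ and $y$ give $w'=sy$, and so $w''=2s'y+(\lambda-z)w$.
With (\ref{peq}) this yields
\[
(pw)''=(\tilde V-\lambda)pw+2p'sy+2ps'y+(\lambda-z)pw=(\tilde V-z)pw+2q'y .
\]
Subtracting this from $y''=(V-z)y$ shows that $\tilde y''=(\tilde V-z)\tilde y$.

\medskip
\textit{Its $m$ function.} Since $w'=sy$ and $D'=s^2$,
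\begin{equation}\label{L2}
\Big(\frac{|w|^2}{D}\Big)'=2p\operatorname{Re}(\bar wy)-p^2|w|^2
=|y|^2-|\tilde y|^2 .
\end{equation}
Thus $\int_0^x|\tilde y|^2\le\int_0^\infty|y|^2+\gamma|w(0)|^2$ for all $x$,
and $\tilde y\in L^2(0,\infty)$. Finally, $p(0)=0$, $p'(0)=\gamma$ and
$w(0)=-1/(\lambda-z)$. Therefore $\tilde y(0)=1$ and
\[
m^{\tilde V}(z)=\tilde y'(0)=y'(0)+\frac\gamma{\lambda-z},
\]
which is (\ref{addpole}).
\end{proof}

\section{Proof of Theorem \ref{Density}}\label{secpf}

We replace the Herglotz integral by a finite sum, and then take the limit
displayed in the introduction.

\begin{proof}[Proof of Theorem \ref{Density}]
The map $R_\alpha$ is an isometry of the Riemann sphere that maps $\C^+$ and
$\R_\infty$ onto themselves. So $F\mapsto R_\alpha\circ F$ is a homeomorphism
of $\Hb$, and by (\ref{rot}) it suffices to treat $\alpha=0$. The element
$\infty$ is the limit of (\ref{const}) as $E\to\infty$. It remains to
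approximate a function $F$ of the form (\ref{Herglotz}) on a compact set
$K\subset\C^+$, up to a given error $\epsilon>0$.

The kernel $k$ is uniformly continuous on $\R_\infty\times K$. Divide
$\R_\infty$ into finitely many disjoint arcs $I_j$ of positive length, and pick
a finite point $t_j$ in each. If the arcs are short enough, then
\[
r(z)=A+\sum_j\rho(I_j)\,k(t_j,z)
\]
satisfies $|F-r|<\epsilon/2$ on $K$. Discard the arcs of measure zero. Since
$k(t,z)=(1+t^2)/(t-z)-t$, we can write
\[
r(z)=c+\sum_{j=1}^N\frac{\gamma_j}{t_j-z},
\qquad c\in\R,\quad\gamma_j>0,\quad N\ge0 .
\]

Now let $E>c^2$, so that $0<c+\sqrt E<2\sqrt E$. Start from the constant
potential $E$ and apply Proposition \ref{Pole} $N+1$ times. By (\ref{const})
this produces $V\in\B$ with
\[
m^V(z)=-\sqrt{E-z}+\frac{(c+\sqrt E)E}{E-z}+\sum_{j=1}^N\frac{\gamma_j}{t_j-z}.
\]
Consequently
\[
m^V(z)-r(z)=\frac{z}{\sqrt E+\sqrt{E-z}}+\frac{(c+\sqrt E)\,z}{E-z}.
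\]
For $|z|\le E/2$ the two terms are at most $|z|/\sqrt E$ and $4|z|/\sqrt E$ in
absolute value. So for large $E$ we have $|m^V-r|<\epsilon/2$ on $K$, and hence
$|m^V-F|<\epsilon$ on $K$.
\end{proof}

Remark. The potentials constructed above are even real analytic, since they
arise from a constant by solving linear differential equations, integrating,
differentiating and dividing by positive functions. For example, if $F$ is a
real constant $c$, then only the pole at $\lambda=E$ is added, $s(x)=x$, and
the approximating potentials for $\alpha=0$ are
\[
V(x)=E+\frac{6x(x^3-2a)}{(x^3+a)^2},\qquad a=\frac{3}{(c+\sqrt E)E}.
\]

\begin{thebibliography}{99}

\bibitem{CL} E.~A. Coddington and N. Levinson, \textit{Theory of Ordinary
Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem{deB} L. de Branges, \textit{Hilbert Spaces of Entire Functions},
Prentice-Hall, Englewood Cliffs, 1968.

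\bibitem{Don} W.~F. Donoghue, \textit{Monotone Matrix Functions and Analytic
Continuation}, Springer, New York, 1974.

\bibitem{GL} I.~M. Gelfand and B.~M. Levitan, On the determination of a
differential equation from its spectral function, Amer. Math. Soc. Transl. (2)
1 (1955), 253--304.

\bibitem{Ges} F. Gesztesy, A complete spectral characterization of the double
commutation method, J. Funct. Anal. 117 (1993), 401--446.

\bibitem{GT} F. Gesztesy and G. Teschl, On the double commutation method,
Proc. Amer. Math. Soc. 124 (1996), 1831--1840.

\bibitem{Hur} I. Hur, Density of Schr\"odinger Weyl-Titchmarsh $m$ functions on
Herglotz functions, arXiv:1501.01268.

\bibitem{Hur2} I. Hur, The $m$-functions of discrete Schr\"odinger operators
are sparse compared to those for Jacobi operators, arXiv:1703.03494.

\bibitem{JK} R. Jost and W. Kohn, Equivalent potentials, Phys. Rev. 88 (1952),
382--385.

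\bibitem{KST} A. Kostenko, A. Sakhnovich and G. Teschl, Commutation methods for
Schr\"odinger operators with strongly singular potentials, Math. Nachr. 285
(2012), 392--410; arXiv:1010.4902.

\bibitem{Win} H. Winkler, The inverse spectral problem for canonical systems,
Integral Equations Operator Theory 22 (1995), 360--374.

\end{thebibliography}

\end{document}
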